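\documentclass[english]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\F}{\mathbb{F}_q}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bPi}{\boldsymbol{\Pi}}

\begin{document}
\title{A Short Analysis of Rejection-Sampled Linear Codes for Channel Simulation}
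\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Zhao and Li that rejection-sampled linear codes simulate every additive exchangeable noise channel within $\log e+1$ bits of the excess functional information lower bound. The proof regards the description as one integer and bounds its mean. It covers all states and syndrome coders in the original theorem, uses an explicit prefix-free code, and lowers the gap to $2$ bits. We also give a short proof of their bound for the greedy encoder, by comparing each greedy step with a scaled copy of the distribution that remains to be simulated. This yields a stronger bound in terms of the entropy of the syndrome, from which the original follows by Fano's inequality.
\end{abstract}

\section{Introduction}

Channel simulation \cite{bennett,harsha,survey} is the task of reproducing the output of a noisy channel at a decoder, using common randomness and as few noiseless bits as possible. General-purpose schemes search an unstructured random codebook, which is usually too slow. For additive exchangeable noise (AXN) channels over $\F^n$, Zhao and Li \cite{zl} introduced the rejection-sampled syndrome encoder (RSSE), which examines a whole coset of a linear code at each iteration. Their main result \cite[Theorem 10 and Proposition 12]{zl} bounds the cost of the state-dependent RSSE, and shows that a suitable state brings it within $\log e+1\approx2.44$ bits of the excess functional information lower bound \cite{sfrl}. Their other general result \cite[Theorem 15]{zl} bounds the cost of the greedy RSSE (GRSSE) built on an arbitrary linear code.

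In this work, we give simpler proofs of both results for the same encoders. The proofs use only elementary facts about entropy and the inequalities of Jensen and Kraft.
\begin{itemize}
\item For the main result (Theorem~\ref{thm:state} and Proposition~\ref{prop:layer}), the encoder sends the position of the output in a shared list. The mean of this position is bounded independently of the code dimension, and an integer of mean at most $m$ can be sent in $\log m+2$ bits. The lower bound is simply the average of $\log m$ for the right state. This replaces four steps of \cite{zl}: the calculations with type distributions, the entropy bound for geometric variables, the passage from entropy to an optimal code, and the piecewise integration over sorted types. The gap improves to $2$ bits.
\item For the GRSSE (Theorem~\ref{thm:greedy} and Corollary~\ref{cor:distance}), we observe that the residual distribution, divided by one fixed function of the syndrome, is a feasible choice at every iteration. No proposal distribution or coset leader rule has to be designed, and the distance of the code enters only at the end.
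\end{itemize}
We do not revisit the polar code implementation or the experiments in \cite{zl}.

\section{Related Works}

\subsection{Channel Simulation}

Harsha et al.\ \cite{harsha} introduced greedy rejection sampling, whose analysis was sharpened by Flamich and Theis \cite{ft} and by Goc and Flamich \cite{gf}. Sriramu et al.\ \cite{sriramu} used polar codes and other linear codes for channel simulation.

After \cite{zl}, Hill et al.\ \cite{hill} attained the gap $\log e+1$ for every channel with a bounded density ratio, by a cross-entropy calculation and Wald's identity (also see \cite{fhal}). Li \cite{liopt} obtained a sharper bound for general channels from the Poisson functional representation and the Mecke equation. These results cover many more channels than ours. They concern unstructured codebooks, and do not give the cost or the number of iterations of an RSSE.

\subsection{Layered Constructions and Integer Codes}

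Writing a distribution as a mixture of uniform distributions over its superlevel sets is the basis of slice sampling \cite{neal} and of layered quantization \cite{hegazy,ling}. The interpretation of the integral in Proposition~\ref{prop:layer} as an average over a random level is known from the channel simulation divergence \cite{gf} and the discrete layered entropy \cite{layered}.

The code in Theorem~\ref{thm:state} is the Golomb--Rice code \cite{golomb,rice}, and its length estimate is the one familiar from the Elias--Fano representation \cite{elias}. Golomb coding of the iteration number was suggested in \cite{zl} as an implementation. We apply it to the entire description, and use it as the proof. The power-law code in Theorem~\ref{thm:greedy} is from Li and El Gamal \cite{sfrl}. Remark~\ref{rem:credit} lists the other steps of that proof which come from earlier work.

\subsection*{Notations}

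We use $\log$ for the binary logarithm and $\ln$ for the natural logarithm. Entropies are measured in bits, and $H_{\mathrm b}$ is the binary entropy function. Elements of $\F^n$ are rows, and $\mathrm{wt}$ is the Hamming weight. The indicator of a set $\cA$ is $\mathbf{1}_{\cA}$. For $f:\F^n\to\mathbb{R}$, let
\[
\bar f(\bz):=\E[f(\bz\bPi)],
\]
where $\bPi$ is a uniformly random $n\times n$ permutation matrix. Thus $\bar f(\bz)$ is the average of $f$ over the type class of $\bz$, and $\sum_{\bz}\bar f(\bz)=\sum_{\bz}f(\bz)$. A set or function is \emph{symmetric} if it is invariant under permutations of the coordinates.

\section{The Channel Simulation Setting}

An AXN channel is given by $\bY=\bX+\bZ$ over $\F^n$, where $\bZ$ is independent of $\bX$ and has a symmetric probability mass function $p$. Its capacity is $C=n\log q-H(\bZ)$.

In a simulation scheme, the two parties share randomness independent of $\bX$. The encoder sees $\bX$ and sends a word of a binary prefix-free code, where the code may depend on the shared randomness. The decoder produces $\hat\bY$. The scheme is \emph{exact} if $\hat\bZ:=\hat\bY-\bX$ has distribution $p$ for every value of $\bX$, and its \emph{cost} is the expected length of the word. All our upper bounds hold for each fixed input, and hence for every input distribution.

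Let $\varphi(t):=-t\log t$, with $\varphi(0)=0$. For uniform $\bX$, the excess functional information lower bound \cite[Proposition 1]{sfrl} states that every exact scheme has cost at least
\begin{equation}
I_{\mathrm F}:=\sum_{\by\in\F^n}\int_0^1\varphi\big(\PP(p(\by-\bX)\ge u)\big)\,\mathrm{d}u.\label{eq:IF}
\end{equation}
Only the definition \eqref{eq:IF} is needed below.

\section{Rejection-Sampled Syndrome Encoder}

Let $\bH\in\F^{(n-k)\times n}$ have full row rank. The \emph{coset} of a syndrome $\bs$ consists of the $q^k$ vectors $\bv$ with $\bv\bH^\top=\bs$. A \emph{kernel} $\kappa$ assigns to each $\bs$ a distribution $\kappa(\cdot|\bs)$ over this coset together with a rejection symbol $\mathrm e$.

\begin{defn}[\cite{zl}]\label{def:rsse}
The \emph{RSSE} with inner code $\bH$ and kernels $\kappa_1,\kappa_2,\ldots$ operates as follows. At iteration $i$, the parties share a uniform permutation matrix $\bPi_i$ and a uniform $\bB_i\in\F^{n-k}$, independent of each other and of everything before. The encoder draws
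\[
\bV_i\sim\kappa_i(\cdot\,|\,\bB_i-\bX\bPi_i\bH^\top).
\]
Let $L$ be the first $i$ with $\bV_i\ne\mathrm e$ (or $\infty$ if there is none), and let $\hat\bY:=\bX+\bV_L\bPi_L^{-1}$. The encoder sends $(L,M)$, where $M\in\{0,\ldots,q^k-1\}$ is the lexicographic position of $\hat\bY$ among the solutions of $\by\bPi_L\bH^\top=\bB_L$. This determines $\hat\bY$ at the decoder.
\end{defn}

Call $f:\F^n\to[0,\infty)$ \emph{admissible} if its sum over each coset is at most $q^{k-n}$. Choosing $\kappa_i$ is the same as choosing the admissible function
\[
f_i(\bv):=q^{k-n}\kappa_i(\bv\,|\,\bv\bH^\top),
\]
since the unused probability in each coset goes to $\mathrm e$. The next proposition is \cite[Proposition 4]{zl} in this notation.

\begin{prop}\label{prop:round}
For every fixed input $\bx$,
\begin{equation}
\PP(L=i,\,\hat\bZ=\bz)=\PP(L\ge i)\,\bar f_i(\bz).\label{eq:round}
\end{equation}
In particular, these probabilities do not depend on $\bx$.
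\end{prop}
\begin{IEEEproof}
Given $L\ge i$ and $\bPi_i$, the syndrome $\bB_i-\bx\bPi_i\bH^\top$ is uniform, so $\bV_i=\bz\bPi_i$ has probability $f_i(\bz\bPi_i)$. Average over $\bPi_i$. The last claim follows by induction on $i$.
\end{IEEEproof}

\section{State-Dependent Rejection-Sampled Syndrome Encoder}

Let $S$ be a discrete \emph{state} such that, given $S=s$, the noise $\bZ$ is uniform over a symmetric set $\cA_s$. This is called an RTC-decomposition in \cite{zl}. For each $s$, fix a \emph{syndrome coder}, i.e., a code $\bH_s$ of dimension $k_s$ with a kernel $\kappa^{(s)}$ that never rejects. Let
\[
g_s(\bv):=\kappa^{(s)}(\bv\,|\,\bv\bH_s^\top),\qquad
\mu_s:=\min_{\bv\in\cA_s}\bar g_s(\bv).
\]
Thus $\mu_s$ is the probability of correct decoding for the worst type class in $\cA_s$. As in \cite{zl}, we assume $\mu_s>0$.

\begin{defn}[\cite{zl}]
The \emph{$S$-dependent RSSE} draws $S$ from the shared randomness. If $S=s$, it runs the RSSE with inner code $\bH_s$ in which every iteration draws $\bv$ using $\kappa^{(s)}$, rejects it if $\bv\notin\cA_s$, and otherwise accepts it with probability $\mu_s/\bar g_s(\bv)$.
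\end{defn}

We now prove \cite[Theorem 10]{zl}, with $2$ in place of $\log e+1$.

\begin{thm}\label{thm:state}
The $S$-dependent RSSE is exact, and satisfies
\[
\E[L]=\E\bigg[\frac{q^{n-k_S}}{\mu_S|\cA_S|}\bigg].
\]
Its description can be encoded with cost at most
\begin{equation}
C+I(\bZ;S)+\E[-\log\mu_S]+2.\label{eq:state}
\end{equation}
\end{thm}
\begin{IEEEproof}
Condition on $S=s$, omit the subscript $s$, and let $m:=q^n/(\mu|\cA|)\ge1$. We have $f_i=q^{k-n}\mu g/\bar g$ on $\cA$ and $f_i=0$ elsewhere. Since $\cA$ and $\bar g$ are symmetric,
\[
\bar f_i=q^{k-n}\mu\,\mathbf{1}_{\cA}.
\]
By \eqref{eq:round}, each iteration accepts with probability $q^k/m$, and $\hat\bZ$ is uniform over $\cA$. This gives exactness and $\E[L]=m/q^k$.

Combine $(L,M)$ into the integer
\[
J:=(L-1)q^k+M,
\]
the position of $\hat\bY$ when the candidates of all iterations are listed in order. Since $J<Lq^k$, we have $\E[J]\le m$. Write $\log m=b+t$ with $b$ an integer and $0\le t<1$. Send $\lfloor J/2^b\rfloor$ ones, then a zero, then the last $b$ binary digits of $J$. This code is prefix-free. As $2^t\le1+t$, its expected length is at most
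\[
\frac{m}{2^b}+1+b=2^t+1+b\le\log m+2.
\]
Finally, average over $S$, using
\begin{equation}
\E\Big[\log\frac{q^n}{|\cA_S|}\Big]=n\log q-H(\bZ|S)=C+I(\bZ;S).\label{eq:avg}
\end{equation}
\end{IEEEproof}

To choose the state, draw $\bZ\sim p$ and then $U$ uniformly from $(0,p(\bZ)]$. Let
\[
\cA(u):=\{\bz:\,p(\bz)\ge u\},\qquad S^*:=\cA(U).
\]
If $p_1\ge p_2\ge\cdots$ are the values of $p$ on the type classes, followed by $0$, then $S^*$ is the union of the first $j$ classes when $p_{j+1}<U\le p_j$. Hence $S^*$ is, up to relabeling, the state used in \cite[Proposition 12]{zl}.

\begin{prop}\label{prop:layer}
The random variable $S^*$ is a state, and $C+I(\bZ;S^*)=I_{\mathrm F}$. Hence the $S^*$-dependent RSSE has cost at most $I_{\mathrm F}+2$ whenever $\mu_s=1$ for all $s$.
\end{prop}
\begin{IEEEproof}
The pair $(\bZ,U)$ has density $1$ on $\{(\bz,u):0<u\le p(\bz)\}$. Therefore $U$ has density $|\cA(u)|$, and given $U$, the noise is uniform over the symmetric set $\cA(U)$. The probability in \eqref{eq:IF} equals $|\cA(u)|/q^n$ for every $\by$, so
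\[
I_{\mathrm F}=\int_0^{\max p}|\cA(u)|\log\frac{q^n}{|\cA(u)|}\,\mathrm{d}u
=\E\Big[\log\frac{q^n}{|\cA(U)|}\Big].
\]
Now apply \eqref{eq:avg} and \eqref{eq:state}.
\end{IEEEproof}

\begin{rem}
We have $\mu_s=1$ whenever the syndrome coder corrects every error pattern in $\cA_s$. This holds for minimum distance decoding of any code whose distance exceeds twice the largest weight in $\cA_s$, and it always holds for $k_s=0$. Thus the cost $I_{\mathrm F}+2$ is attainable for every AXN channel, which completes the proof of the main result.
\end{rem}

\section{Greedy Rejection-Sampled Syndrome Encoder}

We now fix one arbitrary inner code $\bH$ of dimension $k$, and use no state. Define the \emph{residual} at iteration $i$ and its total mass by
\begin{align*}
\rho_i(\bz)&:=p(\bz)-\PP(L<i,\,\hat\bZ=\bz),\\
G(i)&:=\sum\nolimits_{\bz}\rho_i(\bz)=\PP(L\ge i).
\end{align*}
By \eqref{eq:round}, $\rho_1=p$ and $\rho_{i+1}=\rho_i-G(i)\bar f_i$.

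\begin{defn}[\cite{zl}]\label{def:greedy}
The \emph{$\bH$-GRSSE} takes $f_i$, for $i=1,2,\ldots$, to be any maximizer of the acceptance probability $\sum_{\bz}f(\bz)$ among admissible $f$ with $G(i)\bar f\le\rho_i$.
\end{defn}

By induction, $\rho_i$ is symmetric and $0\le\rho_i\le p$. Let $\bW:=\bZ\bH^\top$ be the syndrome of the noise, and let $\eta:=(1+e^{-1})\log e$.

\begin{thm}\label{thm:greedy}
For every choice of maximizers, the $\bH$-GRSSE terminates almost surely, is exact, and satisfies
\begin{equation}
\E[\log L]\le\lambda:=(n-k)\log q-H(\bW)+\eta.\label{eq:logL}
\end{equation}
Its description can be encoded with cost at most
\begin{equation}
k\log q+\lambda+\log(\lambda+1)+2.\label{eq:greedycost}
\end{equation}
\end{thm}
\begin{IEEEproof}
Let $r(\bz):=q^{n-k}\PP(\bW=\bz\bH^\top)$ and $R:=\max\{1,r\}$. The function
\[
f:=\rho_i/R
\]
is feasible at iteration $i$. Indeed, $R\ge r$ and $\rho_i\le p$ make it admissible, while $R\ge1$ and the symmetry of $\rho_i$ give $G(i)\bar f\le\bar f\le\rho_i$. The greedy choice does at least as well, so
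\begin{equation}
\PP(L=i)\ge G(i)\sum_{\bz}\frac{\rho_i(\bz)}{R(\bz)}.\label{eq:key}
\end{equation}
The left side tends to $0$ and the right side is at least $q^{k-n}G(i)^2$. Hence $G(i)\to0$ and $\rho_i\to0$. It follows that $L<\infty$ almost surely, $\hat\bZ\sim p$, and $\rho_i(\bz)=\PP(L\ge i,\,\hat\bZ=\bz)$.

Sum \eqref{eq:key} over $i$. Since $G$ is nonincreasing,
\[
1\ge\E\bigg[\sum_{i=1}^{L}\frac{G(i)}{R(\hat\bZ)}\bigg]\ge\E\bigg[\frac{L\,G(L)}{R(\hat\bZ)}\bigg],
\]
and Jensen's inequality gives
\begin{equation}
\E[\ln L]\le\E[-\ln G(L)]+\E[\ln R(\bZ)].\label{eq:jensen}
\end{equation}
For $u>0$, we have $\PP(G(L)\le u)=G(j)\le u$, where $j$ is the first index with $G(j)\le u$. So the first term in \eqref{eq:jensen} is at most $\int_0^\infty e^{-x}\mathrm{d}x=1$. For the second term, the inequality $\max\{0,\ln x\}\le x/e$ at $x=1/r$ gives
\[
\ln R\le\ln r+\frac{1}{er}
\]
on the support of $p$. Moreover,
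\begin{align*}
\E[\log r(\bZ)]&=(n-k)\log q-H(\bW),\\
\E[1/r(\bZ)]&=q^{k-n}\,|\{\bs:\PP(\bW=\bs)>0\}|\le1.
\end{align*}
Converting to bits proves \eqref{eq:logL}.

Finally, $\lambda>0$ and $\sum_{i\ge1}i^{-1-1/\lambda}\le1+\lambda$. By Kraft's inequality, there is a prefix-free code for $(L,M)$ with lengths
\[
\big\lceil k\log q+(1+1/\lambda)\log L+\log(1+\lambda)\big\rceil.
\]
Taking expectations proves \eqref{eq:greedycost}.
\end{IEEEproof}

We now recover \cite[Theorem 15]{zl}.

\begin{cor}\label{cor:distance}
Let the code have distance $d$ (with $d=\infty$ if $k=0$), and let $\epsilon:=\PP(\mathrm{wt}(\bZ)\ge d/2)$. The $\bH$-GRSSE satisfies
\[
\E[\log L]\le C-(1-\epsilon)k\log q+\eta+1,
\]
and its cost is at most
\begin{align*}
&C+\epsilon k\log q+\eta+3\\
&\quad+\log\big(C-(1-\epsilon)k\log q+\eta+2\big).
\end{align*}
\end{cor}
\begin{IEEEproof}
A coset has $q^k$ elements, of which at most one has weight below $d/2$. Conditioning on whether $\mathrm{wt}(\bZ)<d/2$ gives Fano's inequality
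\[
H(\bZ)-H(\bW)=H(\bZ|\bW)\le H_{\mathrm b}(\epsilon)+\epsilon k\log q.
\]
Hence $\lambda\le C-(1-\epsilon)k\log q+\eta+H_{\mathrm b}(\epsilon)$. Substitute this into \eqref{eq:logL} and \eqref{eq:greedycost}, and use $H_{\mathrm b}(\epsilon)\le1$.
\end{IEEEproof}

\begin{rem}\label{rem:credit}
Summing over iterations to control a weighted mean of $L\,G(L)$ is the idea of \cite[Lemma 16]{zl}, and the two estimates following \eqref{eq:jensen} go back to \cite{harsha}. What differs is the comparison function. In \cite{zl}, one mixes a coset leader rule with a uniform rule, averages over permutations to obtain a proposal distribution, and truncates against the residual. The resulting overlap bound is then processed by Bayes' rule, summation by parts and a change of measure. The choice $\rho_i/R$ gives \eqref{eq:key} at once, in a form that can be summed directly.
\end{rem}

\begin{rem}
The proof of Corollary~\ref{cor:distance} applies equally when $\epsilon$ is the error probability of any deterministic decoder that guesses $\bZ$ from $\bW$. Hence the GRSSE achieves the capacity asymptotically with any sequence of linear codes whose error probability on the channel vanishes, even if the typical noise weight is far above half their distance.
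\end{rem}

\end{document}
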